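# A short proof of Poisson statistics for the one-dimensional Anderson model with arbitrary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han recently proved that the unfolded eigenvalues of the one-dimensional Anderson model with a bounded nonconstant iid potential, in particular a Bernoulli potential, have Poisson statistics at every interior energy of the spectrum. We give a short self-contained proof, which also removes the boundedness assumption. An exact formula describes how the eigenvalue count changes when the sample is cut in two. Together with Furstenberg's convergence theorem at a single energy, it yields almost additivity of the counts, a sharp Wegner estimate and a Minami estimate, each in a few lines.

## 1. Introduction

Let $v_1,v_2,\dots$ be iid real random variables whose law $\mu$ is not a point mass. Let $H_n$ be the $n\times n$ tridiagonal matrix with diagonal $v_1,\dots,v_n$ and adjacent off-diagonal entries $1$. Its eigenvalues are simple, and we denote them by $\lambda_{1,n}<\dots<\lambda_{n,n}$. The integrated density of states is

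$$N(t)=\lim_{n\to\infty}\frac1n\,\mathbb E\,\#\{j:\lambda_{j,n}\le t\}.$$

It is classical that $N$ exists and is continuous, and that $\Sigma:=\operatorname{supp}dN$ is the almost-sure spectrum $\operatorname{supp}\mu+[-2,2]$ of the operator on $\ell^2(\mathbb Z)$ [PF]. Let $\Pi$ be the Poisson process on $\mathbb R$ with Lebesgue intensity. For point processes, $\Rightarrow$ denotes convergence in law for the vague topology.

**Theorem.** *Let $\mu$ be any probability measure on $\mathbb R$ that is not a point mass, and let $E\in\mathbb R$.*

1. *If $E\in\operatorname{int}\Sigma$, then $\sum_{j=1}^n\delta_{n[N(\lambda_{j,n})-N(E)]}\Rightarrow\Pi$.*
2. *If $\rho=N'(E)$ exists and $0<\rho<\infty$, then $\sum_{j=1}^n\delta_{n\rho(\lambda_{j,n}-E)}\Rightarrow\Pi$.*
3. *Suppose that $t_{0,n}\le\dots\le t_{r,n}$ all tend to $E$ and that $n[N(t_{i,n})-N(t_{i-1,n})]\to w_i<\infty$ for $1\le i\le r$. Then the numbers of eigenvalues of $H_n$ in the intervals $(t_{i-1,n},t_{i,n}]$ converge jointly in law to independent Poisson variables with means $w_i$.*

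### Previous results

Poisson statistics were proved by Molchanov [Mo] for a one-dimensional continuum model, and by Minami [Mi] for localized lattice models whose single-site law has a bounded density. Germinet and Klopp [GK] developed the theory of unfolded statistics. In one dimension, Bourgain treated Hölder-regular laws [B1] and Bernoulli laws with certain small algebraic couplings [B2]. Hislop and Nakano [HN] treated Bernoulli laws under unverified regularity hypotheses on $N$ and its inverse.

The best previous result is due to Han [H, Theorem 1.1], who proved parts 1 and 2 for every compactly supported $\mu$. His argument also gives part 3 for such $\mu$ when $E\in\operatorname{int}\Sigma$. It is the only earlier proof in this generality that I know of.

Han builds phase functions from the inverse stationary measures at all nearby energies and derives a drift identity for them. He combines this with positivity of the Lyapunov exponent and Le Page's contraction estimate to bound exit and occupation times. A Laplace transform then gives an exponential law for phase crossings. Renewal, a separate analysis of the phase gap at deterministic times, and a conditional block argument give independent Poisson crossing counts, which are finally converted into eigenvalue counts.

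### What is new

The main contribution is the proof. It uses no Lyapunov exponent, contraction rate, auxiliary phase function, drift identity, exit-time law or renewal theory. It also uses no localization. We work directly with the eigenvalue counts of independent blocks, and all three estimates we need come from one cutting bound, (5) below:

- Cutting at a deterministic site shows that the counts are almost additive.
- Almost additivity and repeated doubling identify the mean count.
- Cutting at one stopping time bounds the excess of the count over one.

The final argument makes only a bounded number of cuts, so errors of size $o(1)$, with no rate, are enough. This is why a qualitative theorem of Furstenberg at the single energy $E$ suffices. Its short classical proof is included in the appendix.

As by-products, $\mu$ needs no support or moment condition, and part 3 holds at every energy, including spectral edges.

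### Borrowed ideas

The scheme "independent blocks, a mean estimate and a two-eigenvalue estimate" is Minami's [Mi]. The Markov property of the phase was used for this problem by Molchanov [Mo]. Matching phases from the two ends of an interval is classical Sturm theory. The phase gap $D_j$, its passage time $\tau$ and the elementary property (6) appear in [H]. So does the use of a fixed number of blocks, for which see also [AD, KN].

Klopp [K] showed that in one dimension a Wegner estimate and localization imply a Minami-type estimate. His argument enlarges the energy window. Ours keeps the window fixed, so it needs no quantitative regularity of $N$.

**Notation.** We write $\langle x\rangle=x-\lfloor x\rfloor$ for the fractional part, $d$ for the distance on $\mathbb T=\mathbb R/\mathbb Z$, and $\mathcal F_j=\sigma(v_1,\dots,v_j)$.

## 2. Counting eigenvalues from both ends

For $s\in\mathbb R$ define $f_s:\mathbb R\to\mathbb R$ by

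$$f_s(0)=\tfrac12,\qquad f_s(x)=1+\tfrac1\pi\arctan(s-\cot\pi x)\quad(0<x<1),\qquad f_s(x+1)=f_s(x)+1 .$$

These maps have three properties.

- **(P1)** Each $f_s$ is an increasing homeomorphism, and $0\le f_{s'}(x)-f_s(x)\le s'-s$ for $s\le s'$.
- **(P2)** In the coordinate $z=\tan\pi x\in\mathbb R\cup\{\infty\}$, the map $f_s$ acts as $z\mapsto s-1/z$.
- **(P3)** $f_s^{-1}=\iota\circ f_s\circ\iota$, where $\iota(x)=\frac12-x$.

The first two are immediate. For (P3) it suffices to check that $f_s(\frac12-f_s(x))=\frac12-x$ for $0\le x<1$. This is clear at $x=0$. For $0<x<1$, the point $y=\frac12-f_s(x)$ lies in $(-1,0)$ and has $\cot\pi y=s-\cot\pi x$. Hence $f_s(y)=\frac1\pi\arctan(\cot\pi x)=\frac12-x$.

For $0\le j\le k$ define the phases

$$\theta_k(t)=f_{t-v_k}\circ\dots\circ f_{t-v_1}(\tfrac12),\qquad \psi_{j,k}(t)=f_{t-v_{j+1}}\circ\dots\circ f_{t-v_k}(\tfrac12).$$

The first reads the sites $1,\dots,k$ from the left, and the second reads the sites $j+1,\dots,k$ from the right. As random functions of $t$, the phases $\psi_{j,k}$ and $\theta_{k-j}$ have the same law, and $\psi_{j,k}$ is independent of $\mathcal F_j$.

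Let $H_{j,k}$ be the restriction of $H_k$ to the sites $j+1,\dots,k$.

**Lemma 1.** *The numbers of eigenvalues of $H_k$ and of $H_{j,k}$ in $(-\infty,t]$ are $\lfloor\theta_k(t)\rfloor$ and $\lfloor\psi_{j,k}(t)\rfloor$, respectively. Moreover,*

$$\lfloor\theta_k(t)\rfloor=\big\lfloor\theta_j(t)-\tfrac12+\psi_{j,k}(t)\big\rfloor .\tag{1}$$

*Proof.* The polynomials $P_k(t)=\det(t-H_k)$ satisfy $P_k=(t-v_k)P_{k-1}-P_{k-2}$, with $P_0=1$ and $P_{-1}=0$. In particular, two consecutive ones have no common zero. By (P2) and induction, $\tan\pi\theta_k=P_k/P_{k-1}$. So $t$ is an eigenvalue of $H_k$ exactly when $\theta_k(t)\in\mathbb Z$.

The function $\theta_k$ is continuous and nondecreasing, and by induction it tends to $\frac12$ as $t\to-\infty$. It takes each integer value at most once, since there are only finitely many eigenvalues. This gives the count for $H_k$. Reversing the order of the sites does not change the spectrum, which gives the count for $H_{j,k}$.

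Let $\Phi=f_{t-v_k}\circ\dots\circ f_{t-v_{j+1}}$. For an integer $m$, we have $\Phi(x)\ge m$ if and only if $x\ge\Phi^{-1}(0)+m$. Thus $\lfloor\Phi(x)\rfloor=\lfloor x-\Phi^{-1}(0)\rfloor$. By (P3), $\Phi^{-1}(0)=\frac12-\psi_{j,k}(t)$. Taking $x=\theta_j(t)$ gives (1). ∎

*Remark.* By (1), $|\mathbb E\theta_{j+k}-\mathbb E\theta_j-\mathbb E\theta_k|\le2$. Fekete's lemma then shows that the continuous functions $\mathbb E\theta_k/k$ converge uniformly. This recovers the existence and continuity of $N$ for arbitrary $\mu$.

## 3. The probabilistic input

Fix $E\in\mathbb R$ and put $G_L^t=f_{t-v_1}\circ\dots\circ f_{t-v_L}$. We use the following classical fact [F; BL, Part A, Chapters II–III], which is proved in the appendix. It is the only place where we use that $\mu$ is not a point mass.

**Furstenberg's theorem.** *There is a $\mathbb T$-valued random variable $Z$, whose law has no atoms, such that*

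$$\gamma_L:=\sup_x\ \mathbb E\,d\big(G_L^E(x),Z\big)\longrightarrow0\qquad(L\to\infty).\tag{2}$$

**Lemma 2.** *For every $\varepsilon>0$ there is $\eta>0$ such that*

$$\mathbb E\,\big|\langle y+\psi_{0,k}(b)\rangle-\langle x+\psi_{0,k}(a)\rangle\big|\le\varepsilon\tag{3}$$

*for all real $a,b,x,y$ and all $k\geq 1$ such that $|a-E|$, $|b-E|$, $d(x,y)$ and $1/k$ are at most $\eta$. The same holds with $\theta_k$ or $\psi_{j,j+k}$ in place of $\psi_{0,k}$.*

*Proof.* For $k\ge L$ we have $\psi_{0,k}(t)=G_L^t(U)$, where $U=\psi_{L,k}(t)$ is independent of $\mathcal F_L$. For each fixed $u$, (2) gives $\mathbb E\,d(G_L^E(u),G_L^E(0))\le2\gamma_L$. By independence, the same bound holds with $U$ in place of $u$. Hence

$$\mathbb E\,d(\psi_{0,k}(t),Z)\le\mathbb E\sup_u d\big(G_L^t(u),G_L^E(u)\big)+3\gamma_L .$$

For fixed $L$, the first term on the right tends to $0$ as $t\to E$, by continuity and bounded convergence. Therefore $\psi_{0,k}(t)\to Z$ in probability, in $\mathbb T$, as $(t,k)\to(E,\infty)$.

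Suppose no $\eta$ works. Then (3) fails along a sequence with $a,b\to E$, $k\to\infty$ and $d(x,y)\to0$. Passing to a subsequence, we may assume that $x$ and $y$ tend to the same point $x_*\in\mathbb T$. The fractional part is a bounded function on $\mathbb T$, continuous except at $0$, and $\mathbb P(x_*+Z=0)=0$. So both fractional parts in (3) converge in $L^1$ to $\langle x_*+Z\rangle$, a contradiction.

The last assertion follows from equality in law. ∎

## 4. Three estimates from one cut

For $a\le b$, let $X_{j,k}$ be the number of eigenvalues of $H_{j,k}$ in $(a,b]$, and put

$$X_k=X_{0,k},\qquad D_j=\theta_j(b)-\theta_j(a),\qquad \Delta=N(b)-N(a).$$

The count $X_{j,k}$ is independent of $\mathcal F_j$ and has the law of $X_{k-j}$.

**Proposition 3.** *As $a,b\to E$ and $j,k\to\infty$, with no relation between the rates,*

- **(a)** $\mathbb E\,|X_{j+k}-X_j-X_{j,j+k}|=o(1)$ *(almost additivity);*
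- **(b)** $\mathbb EX_k=k\Delta+o(1)$ *(Wegner estimate);*
- **(c)** $\mathbb E(X_k-1)_+\le(k\Delta)^2+o(1)$ *(Minami estimate).*

*Proof.* For $0\le i\le\ell$, subtract (1) at $t=a$ from (1) at $t=b$, and use $\lfloor x\rfloor=x-\langle x\rangle$. This gives the exact formula

$$X_\ell=D_i+X_{i,\ell}+R_{i,\ell},\qquad R_{i,\ell}=\Big[\langle\psi_{i,\ell}(t)\rangle-\big\langle\theta_i(t)-\tfrac12+\psi_{i,\ell}(t)\big\rangle\Big]_{t=a}^{t=b}.\tag{4}$$

Clearly $|R_{i,\ell}|\le2$.

Fix $\varepsilon>0$, take $\eta$ from Lemma 2, and let $a,b$ be within $\eta/2$ of $E$. Condition on $\mathcal F_i$ and apply Lemma 2 twice: once with $x=y=0$, and once with $x=\theta_i(a)-\frac12$ and $y=\theta_i(b)-\frac12$. We obtain the **cutting bound**

$$\mathbb E\big[\,|R_{i,\ell}|\ \big|\ \mathcal F_i\big]\le2\varepsilon\quad\text{on the event }\{d(D_i,0)\le\eta\},\qquad\text{whenever }\ell-i\ge1/\eta.\tag{5}$$

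**(a)** By Lemmas 1 and 2,

$$\mathbb E|D_j-X_j|=\mathbb E\,|\langle\theta_j(b)\rangle-\langle\theta_j(a)\rangle|=o(1).$$

Since $X_j$ is an integer, it follows that $\mathbb P(d(D_j,0)>\eta)=o(1)$. By (4) and (5),

$$\mathbb E|X_{j+k}-X_j-X_{j,j+k}|\le\mathbb E|D_j-X_j|+\mathbb E|R_{j,j+k}|\le2\varepsilon+o(1).$$

As $\varepsilon$ is arbitrary, (a) follows.

**(b)** By the definition of $N$, we have $2^{-p}\,\mathbb EX_{2^pk}\to k\Delta$ as $p\to\infty$, for fixed $a,b,k$. Telescoping gives

$$|k\Delta-\mathbb EX_k|\le\sum_{p\ge0}2^{-p-1}\big|\mathbb EX_{2^{p+1}k}-2\,\mathbb EX_{2^pk}\big|\le\sup_{\ell\ge k}\big|\mathbb EX_{2\ell}-2\,\mathbb EX_\ell\big| .$$

The right side is $o(1)$ by (a).

**(c)** Let $\tau=\inf\{i:D_i\ge1\}$, and note that $D_0=0$. By (P1) and the identity $f_s(x+1)=f_s(x)+1$,

$$D_i\ge1\ \text{ implies }\ D_{i+1}\ge1,\qquad D_i<1\ \text{ implies }\ D_{i+1}\le1+(b-a).\tag{6}$$

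So if $\tau\le k$, then $0\le D_\tau-1\le b-a\le\eta$. In this case also $D_k\ge1$, and hence $X_k\ge1$. If $\tau>k$, then $D_k<1$, and hence $X_k\le1$. Consequently

$$(X_k-1)_+=\mathbf 1_{\{\tau\le k\}}(X_k-1),\qquad\mathbb P(\tau\le k)\le\min(1,\mathbb EX_k).\tag{7}$$

Now cut the sites $1,\dots,2k$ in two ways, at $\tau$ and at $k$. On $\{\tau\le k\}$, formula (4) gives

$$X_k-1=(X_{\tau,2k}-X_{k,2k})+(D_\tau-1)+R_{\tau,2k}+(X_k+X_{k,2k}-X_{2k}).$$

Integrate over $\{\tau\le k\}$. The second term contributes at most $b-a$. The third contributes at most $2\varepsilon$, by (5) applied on each event $\{\tau=i\}\in\mathcal F_i$ with $i\le k$. The fourth contributes $o(1)$, by (a). For the first term, note that $\{\tau=i\}$ is independent of $X_{i,2k}$ and $X_{k,2k}$. Thus

$$\mathbb E(X_k-1)_+\le\sum_{i=1}^k\mathbb P(\tau=i)\,\big(\mathbb EX_{2k-i}-\mathbb EX_k\big)+2\varepsilon+o(1).$$

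Since $2k-i\ge k$, part (b) gives $\mathbb EX_{2k-i}-\mathbb EX_k\le k\Delta+o(1)$, uniformly in $i$. As $\varepsilon$ is arbitrary, (7) and (b) now yield

$$\mathbb E(X_k-1)_+\le k\Delta\,\min\big(1,\,k\Delta+o(1)\big)+o(1)\le(k\Delta)^2+o(1).\qquad∎$$

## 5. Proof of the theorem

**Part 3.** Let $Y_i$ be the number of eigenvalues of $H_n$ in $(t_{i-1,n},t_{i,n}]$. Fix $z_1,\dots,z_r\in[0,1]$, and put $w=\sum_iw_i$ and $\Lambda=\sum_i(1-z_i)w_i$. It suffices to prove convergence of the generating functions:

$$\mathbb E\prod_iz_i^{Y_i}\longrightarrow e^{-\Lambda}.\tag{8}$$

Fix an integer $m>w$ and split $\{1,\dots,n\}$ into $m$ consecutive blocks of length $n/m+O(1)$. Let $Y_{i,\ell}$ be the number of eigenvalues in the $i$th interval of the restriction of $H_n$ to the $\ell$th block. Different blocks are independent. By Proposition 3(a), applied $m-1$ times to each interval, with probability tending to one we have $Y_i=\sum_\ell Y_{i,\ell}$ for all $i$. Hence

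$$\mathbb E\prod_iz_i^{Y_i}=\prod_{\ell=1}^m\mathbb E\prod_iz_i^{Y_{i,\ell}}+o(1).$$

For nonnegative integers $y_i$,

$$0\le\prod_iz_i^{y_i}-1+\sum_i(1-z_i)y_i\le\Big(\sum_iy_i-1\Big)_+ .$$

Indeed, the middle expression vanishes when $\sum_iy_i\le1$, and raising one $y_i$ by $1$ increases it by an amount in $[0,1]$.

Take $y_i=Y_{i,\ell}$. Apply Proposition 3(b) to each interval, and Proposition 3(c) to their union. This gives

$$\limsup_{n\to\infty}\Big|\mathbb E\prod_iz_i^{Y_{i,\ell}}-\Big(1-\frac\Lambda m\Big)\Big|\le\frac{w^2}{m^2}.$$

Both terms inside the absolute value lie in $[0,1]$. Multiplying over the $m$ blocks therefore gives

$$\limsup_{n\to\infty}\Big|\mathbb E\prod_iz_i^{Y_i}-\Big(1-\frac\Lambda m\Big)^m\Big|\le\frac{w^2}m .$$

Letting $m\to\infty$ proves (8).

**Parts 1 and 2.** Fix $x\in\mathbb R$. In part 1, $N$ is continuous and strictly increasing near $E$. So for large $n$ there is a unique $t_n(x)$ with $N(t_n(x))=N(E)+x/n$. In part 2, put $t_n(x)=E+x/(n\rho)$. In both cases

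$$t_n(x)\to E,\qquad n[N(t_n(x))-N(E)]\to x,$$

and an eigenvalue $\lambda$ has rescaled position at most $x$ exactly when $\lambda\le t_n(x)$.

Let $\xi_n$ be the rescaled point process. Given $x_0<\dots<x_r$, apply (8) with $t_{i,n}=t_n(x_i)$. It says that

$$\mathbb E\,e^{-\int\varphi\,d\xi_n}\longrightarrow\exp\Big(-\int(1-e^{-\varphi(x)})\,dx\Big)$$

for every step function $\varphi=\sum_ic_i\mathbf 1_{(x_{i-1},x_i]}$ with $c_i\ge0$. Squeezing between such functions extends this to every continuous, compactly supported $\varphi\ge0$. The limit is the Laplace functional of $\Pi$. Convergence of Laplace functionals on these test functions is equivalent to convergence in law [R, Proposition 3.19], so $\xi_n\Rightarrow\Pi$. ∎

## Appendix. Proof of Furstenberg's theorem (2)

This is the classical martingale argument of Furstenberg and of Guivarc'h and Raugi (see [BL]), specialized to our maps.

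Identify $x\in\mathbb T$ with the line through $(\sin\pi x,\cos\pi x)^{\mathsf T}$, and with $z=\tan\pi x$. By (P2), $f_{E-v}$ acts on $\mathbb T$ as the matrix

$$A_v=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix}\in\mathrm{SL}_2(\mathbb R).$$

So $G_L^E$ acts as $B_L=A_{v_1}\cdots A_{v_L}$. Note that $A_vA_{v'}^{-1}$ acts as the translation $z\mapsto z+v'-v$, and that every set of full $\mu$-measure contains two points $v\ne v'$. Since $\mathbb T$ is compact, the Krylov–Bogolyubov argument gives a probability measure $\nu$ on $\mathbb T$ with $\nu=\int A_v\nu\,d\mu(v)$, where $A\nu$ denotes the push-forward.

*Step 1: $\nu$ has no atoms.* Otherwise, let $S$ be the finite set of atoms of maximal mass. Stationarity forces $A_v^{-1}S\subset S$, hence $A_vS=S$, for $\mu$-almost every $v$. So $S$ is invariant under a nonzero translation of $z$, which means $S=\{\infty\}$. But $A_v\infty=E-v\ne\infty$.

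*Step 2: $\|B_L\|\to\infty$ almost surely.* For $\varphi\in C(\mathbb T)$, the sequence $M_L=(B_L\nu)(\varphi)$ is a bounded martingale. It therefore converges almost surely, and

$$\mathbb E\int\sum_L\big|(B_LA_v\nu)(\varphi)-(B_L\nu)(\varphi)\big|^2\,d\mu(v)=\sum_L\mathbb E(M_{L+1}-M_L)^2<\infty .$$

Apply this to a countable dense set of functions $\varphi$. We obtain a random probability measure $\nu_\infty$ with mean $\nu$ such that, almost surely, $B_L\nu\to\nu_\infty$ and $B_LA_v\nu\to\nu_\infty$ for $\mu$-almost every $v$.

For such a realization, suppose a subsequence of $B_L$ converges to some $B\in\mathrm{SL}_2(\mathbb R)$. Then $BA_v\nu=BA_{v'}\nu$ for some $v\ne v'$. So the non-atomic probability measure $A_{v'}\nu$ is invariant under a nonzero translation of $z$, which is impossible.

*Step 3: conclusion.* For $B\in\mathrm{SL}_2(\mathbb R)$ with $\|B\|>1$, let $p(B)\in\mathbb T$ be the direction of the long axis of the image of the unit circle. Put $p_L=p(B_L)$ and $q_L=p(B_L^{-1})$, and set both to $0$ if $\|B_L\|=1$.

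Suppose $\|B_L\|>1$. By the singular value decomposition, $B_L$ sends a unit vector at angle $\alpha\in[0,\pi/2]$ from $q_L$ to a vector with components of size $\|B_L\|\sin\alpha$ along $p_L$ and $\|B_L\|^{-1}\cos\alpha$ orthogonal to $p_L$. Hence

$$d(B_Lx,p_L)\,d(x,q_L)\le\|B_L\|^{-2}\qquad\text{for all }x\in\mathbb T.\tag{9}$$

This is also trivially true when $\|B_L\|=1$.

By Step 1, $\nu$ gives uniformly small mass to short arcs. So (9) and Step 2 show that $B_L\nu-\delta_{p_L}\to0$ weakly, almost surely. Thus $\delta_{p_L}\to\nu_\infty$, which means that $p_L$ converges to a point $Z$ with $\nu_\infty=\delta_Z$. The law of $Z$ is the mean of $\nu_\infty$, namely $\nu$, and it has no atoms.

Let $J$ be the orthogonal matrix exchanging the two coordinates; it acts on $\mathbb T$ as $x\mapsto\frac12-x$. Since $A_v^{-1}=JA_vJ$, the matrix $B_L^{-1}$ has the law of $JB_LJ$. Hence $q_L$ converges in law to $\frac12-Z$.

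If (2) failed, there would be a subsequence and deterministic points $x_L\to x_*$ along which $\mathbb E\,d(B_Lx_L,Z)$ stays bounded away from $0$. But $d(x_L,q_L)$ converges in law to $d(x_*,\frac12-Z)$, which is almost surely positive. So (9) and Step 2 give $d(B_Lx_L,p_L)\to0$ in probability. Since $p_L\to Z$ and $d$ is bounded, $\mathbb E\,d(B_Lx_L,Z)\to0$, a contradiction. ∎

## References

[AD] R. Allez and L. Dumaz, *From sine kernel to Poisson statistics*, Electron. J. Probab. 19 (2014).

[BL] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators*, Birkhäuser, 1985.

[B1] J. Bourgain, *On eigenvalue spacings for the 1-D Anderson model with singular site distribution*, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014.

[B2] J. Bourgain, *On the local eigenvalue spacings for certain Anderson–Bernoulli Hamiltonians*, arXiv:1308.4562.

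[F] H. Furstenberg, *Noncommuting random products*, Trans. Amer. Math. Soc. 108 (1963), 377–428.

[GK] F. Germinet and F. Klopp, *Spectral statistics for random Schrödinger operators in the localized regime*, J. Eur. Math. Soc. 16 (2014), 1967–2031.

[H] Y. Han, *Poisson statistics for one-dimensional Anderson–Bernoulli Schrödinger operators*, arXiv:2610.21268.

[HN] P. D. Hislop and F. Nakano, *Eigenvalue statistics for random polymer models: localization and delocalization*, preprint, 2025.

[K] F. Klopp, *Inverse tunneling estimates and applications to the study of spectral statistics of random operators on the real line*, arXiv:1101.0900.

[KN] S. Kotani and F. Nakano, *Poisson statistics for 1d Schrödinger operators with random decaying potentials*, Electron. J. Probab. 22 (2017).

[Mi] N. Minami, *Local fluctuation of the spectrum of a multidimensional Anderson tight binding model*, Comm. Math. Phys. 177 (1996), 709–725.

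[Mo] S. A. Molchanov, *The local structure of the spectrum of the one-dimensional Schrödinger operator*, Comm. Math. Phys. 78 (1981), 429–446.

[PF] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators*, Springer, 1992.

[R] S. I. Resnick, *Extreme Values, Regular Variation, and Point Processes*, Springer, 1987.
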